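# Finite size corrections to all orders for disordered Ising models on Erdős–Rényi random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising models with random couplings and random fields on sparse Erdős–Rényi graphs. We prove that the average free energy density has an asymptotic expansion to all orders in $1/N$ whenever the Gibbs measure of the limiting tree is unique and the cavity solution is linearly stable. Zero temperature is included, and for Gaussian fields the result covers the whole uniqueness phase except its marginally stable points. Each coefficient is a convergent sum of free energies of finite graphs in independent cavity fields. The first correction is the chain formula obtained heuristically by Ferrari *et al.*, and we give the second one explicitly.

## I. Introduction

The transition of a ferromagnet in a random field is governed by zero temperature physics. Sparse random graphs are the simplest setting in which this can be studied at finite coordination number. Their thermodynamic limit is described by the cavity method, and their corrections in $1/N$ are a testing ground for loop expansions around the Bethe approximation.

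Ferrari *et al.* [1] expressed the $1/N$ correction on Erdős–Rényi graphs through free energies of open and closed chains, and tested it numerically on the zero temperature Random Field Ising Model (RFIM). Their replica and cavity derivations are heuristic. Later work treated random regular graphs [2], the chains themselves [3] and the $N^{-1/2}$ corrections of the ordered phase [4]. Montanari and Rizzo [5] had anticipated that pairs of joined loops enter at the next order.

To our knowledge, rigorous results at order $1/N$ concern symmetric models with trivial cavity fields [6–8]. With non-trivial fields, the known theorems give the leading term [9, 10] or the fluctuations around the mean [8].

This paper goes beyond these results in three respects.

- The formula of [1] is proved, with an error $O(N^{-2})$.
- It is extended to every order in $1/N$.
- No high temperature or weak coupling condition is needed. The proof holds throughout the stable uniqueness phase, including $T=0$.

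Correlation decay alone does not suffice, because an accuracy $N^{-k}$ would require neighbourhoods larger than the diameter of the graph. We use instead an exact expansion, stopped as soon as a diagram has many loops or many unexplored ends. Each such end is shown to cost a fixed power of $N$.

Several ingredients have precedents. Diagrams with leaves also cancel in the loop calculus [11] and in the $M$-layer expansion [12]. The description of a line by two fields and an effective coupling is used in [13]. Trading edges for cavity biases is the idea of the Franz–Leone interpolation [14]. The zero temperature chain is related to a confined random walk in [15].

Section II defines the model and states the theorem. Section III computes the coefficients and Section IV bounds the remainder. Section V discusses the range of validity and the RFIM. Three estimates are proved in the appendices.

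## II. The model

We consider $N$ spins $\sigma_i=\pm1$ with Hamiltonian

$$\mathcal H=-\sum_{i<j}C_{ij}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i .$$

The $C_{ij}\in\{0,1\}$ are independent with mean $z/N$, where $z>0$. The couplings are i.i.d., of either sign, with $|J|\le\bar J$. The fields are i.i.d. with $\mathbb E|h|<\infty$. At $T=0$ we also assume that $h$ has a density bounded by $\rho_{\max}$. Constants $C$ may depend on the model and on the order of the expansion, but not on $N$.

For a function $g$ of the spins put $\mathrm M_\sigma g=T\log\sum_\sigma e^{g(\sigma)/T}$, which means $\max_\sigma g$ at $T=0$. Let $\mathcal F(g)=-\mathrm M_\sigma g$. We study

$$F_N=\mathbb E\,\mathcal F(-\mathcal H),\qquad f(N)=F_N/N .$$

The bias $\hat u$ is defined by $\mathrm M_\tau(J\sigma\tau+x\tau)=\text{const}+\hat u(J,x)\sigma$. With $\beta=1/T$, one has $\tanh\beta\hat u=\tanh\beta J\tanh\beta x$. At $T=0$, $\hat u$ is $\operatorname{sgn}J$ times $x$ clipped to $[-|J|,|J|]$.

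Consider the Galton–Watson tree with Poisson$(z)$ offspring, carrying the same disorder. Fix the spins at depth $r\ge1$. Let $I_r$ be the smallest interval containing the root field for all such boundary conditions, and let $w_r$ be its width. Since $\hat u$ is monotone in $x$, the interval $I_{r+1}$ equals $h+\sum_i\hat u(J_i,I_r^{(i)})$, the sum running over the children. The intervals are nested. Our first hypothesis is uniqueness:

**(U)** $w_r\to0$ in probability.

The intervals then shrink almost surely to a point, the cavity field. Its law $P$ solves

$$x\overset{d}{=}h+\sum_{i=1}^{\mathrm{Poisson}(z)}\hat u(J_i,x_i).\tag{1}$$

Next take a chain of $L$ edges with independent couplings, and independent cavity fields on its $L-1$ internal spins. Summing out these spins leaves $\text{const}+a\sigma+K_L\sigma\sigma'+b\sigma'$ as a function of the two end spins. Our second hypothesis is linear stability:

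**(S)** $z\lambda<1$, where $\lambda=\limsup_{L}(\mathbb E|K_L|)^{1/L}$.

**Theorem.** *Assume (U) and (S), and let $T\ge0$. For every $k\ge0$,*

$$f(N)=f_0+\frac{f_1}{N}+\dots+\frac{f_k}{N^k}+O(N^{-k-1}),$$

*where the coefficients are the absolutely convergent series (5). In particular, $f_1$ and $f_2$ are given by (7) and (8).*

## III. Computing the free energy density with diagrams

### A. An exact representation

For a function $\eta$ of the spins, define the shift $S_\eta\Phi(g)=\Phi(g+\eta)$. All our operators are integrals of shifts against finite signed measures, so they commute. With $x\sim P$, put $\gamma(\sigma)=\mathrm M_\tau(J\sigma\tau+x\tau)-\mathrm M_\tau(x\tau)$ and

$$\mathsf R_i=\mathbb E S_{h\sigma_i},\quad \mathsf D_{ij}=\mathbb E S_{J\sigma_i\sigma_j}-1,\quad \mathsf A_i=\mathbb E S_{\gamma(\sigma_i)}-1,\quad \mathsf P_i=\mathsf R_i\,e^{z\mathsf A_i}.$$

By (1), $\mathsf P_i$ adds a cavity field on $\sigma_i$ and a random constant. The disorder average is

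$$F_N=\prod_i\mathsf R_i\prod_{i<j}\Big(1+\frac zN\mathsf D_{ij}\Big)\mathcal F(0)=\prod_i\mathsf P_i\prod_{i<j}(1+\mathsf X_{ij})\,\mathcal F(0),\tag{2}$$

where

$$1+\mathsf X_{ij}=\Big(1+\frac zN\mathsf D_{ij}\Big)\exp\Big[-\frac{z(\mathsf A_i+\mathsf A_j)}{N-1}\Big].$$

Expand $\mathsf X=\sum_{p\ge0}N^{-1-p}\mathsf X^{(p)}$. With $\mathsf A=\mathsf A_i+\mathsf A_j$ and $\mathsf W=\mathsf D-\mathsf A$,

$$\begin{aligned}
\mathsf X^{(0)}&=z\mathsf W,\qquad \mathsf X^{(1)}=-z\mathsf A+z^2\big(\tfrac12\mathsf A^2-\mathsf D\mathsf A\big),\\
\mathsf X^{(2)}&=-z\mathsf A+z^2(\mathsf A^2-\mathsf D\mathsf A)+z^3\big(\tfrac12\mathsf D\mathsf A^2-\tfrac16\mathsf A^3\big).
\end{aligned}\tag{3}$$

Call an operator *centred* if it annihilates constants. Every $\mathsf X^{(p)}$ is centred. We use two rules. The second holds because $\mathcal F$ is additive over decoupled groups of spins.

**(R1)** A spin on which no remaining operator acts may be summed out.

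**(R2)** In the presence of a centred factor, one may discard additive constants and groups of spins decoupled from that factor. Centred factors acting on two mutually decoupled groups give zero.

A *diagram* $\Gamma$ is a connected simple graph with $v$ vertices, $e\ge1$ edges, and an integer power $p\ge0$ on each edge. An edge is *plain* if $p=0$ and *heavy* otherwise. A *plain leaf* is a vertex of degree one whose edge is plain. The order and the amplitude of $\Gamma$ are

$$\nu(\Gamma)=e-v+1+\sum_{ij\in\Gamma}p_{ij},\qquad \psi(\Gamma)=\prod_{i\in\Gamma}\mathsf P_i\prod_{ij\in\Gamma}\mathsf X^{(p_{ij})}_{ij}\,\mathcal F(0).\tag{4}$$

Here $\mathcal F$ involves only the spins of $\Gamma$. A diagram is *admissible* if it is a single edge or has no plain leaf.

Define $s_n(v)$ by $\prod_{l=0}^{v-1}(1-lt)=\sum_n s_n(v)t^n$, and let $\phi_{\rm site}=\mathsf P_1\mathcal F(0)$ for a single spin. The coefficients in the Theorem are

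$$\boxed{\,f_k=\delta_{k,0}\,\phi_{\rm site}+\sum_{\substack{\Gamma\ \text{admissible}\\ \nu(\Gamma)\le k}}\frac{s_{k-\nu(\Gamma)}(v)}{|\mathrm{Aut}\,\Gamma|}\,\psi(\Gamma)\,}\tag{5}$$

The sum runs over isomorphism classes, and automorphisms must preserve the powers.

Every amplitude is a finite combination of ordinary free energies. By (R1), $\mathsf A_i$ acts like a factor $\mathsf D$ between $i$ and a new vertex carrying a cavity field. Thus a monomial in the $\mathsf D$'s and $\mathsf A$'s defines a graph $H$, and it evaluates to

$$\Delta(H)=\sum_{E'\subseteq E(H)}(-1)^{|E(H)\setminus E'|}\,\phi(E').\tag{6}$$

Here $\phi(E')$ is the average free energy with edge set $E'$ and independent cavity fields on all vertices of $H$.

### B. Leading free energy and first correction

Let $\phi^a_L$ and $\phi^c_L$ be the average free energies of the open and closed chains with $L$ edges in independent cavity fields. For open chains, (6) gives

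$$\Delta_1=\phi_1^a-2\phi_0^a,\qquad \Delta_L=\phi_L^a-2\phi_{L-1}^a+\phi_{L-2}^a\quad(L\ge2).$$

Write $\Delta_\star$ for the value of (6) on the star with three edges. By (3), the single edges of powers $0,1,2$ have amplitudes

$$-z\Delta_1,\qquad -2z\Delta_1-z^2\Delta_2,\qquad -2z\Delta_1+z^3\big(\Delta_3+\tfrac23\Delta_\star\big).$$

Hence $f_0=\phi_{\rm site}-\frac z2\Delta_1$, which is the Bethe free energy.

The remaining diagrams of order one are the plain cycles $C_L$, with $L\ge3$ and $|\mathrm{Aut}\,C_L|=2L$. Choosing an $\mathsf A$ in a factor $\mathsf W$ cuts the cycle. By (R2), only three kinds of terms survive.

- With no cut we get $\phi_L^c-L\phi^a_{L-1}+L\phi^a_{L-2}$.
- Single cuts give $-2L\Delta_L$.
- Two adjacent cuts, with the $\mathsf A$'s pointing away from the common vertex, give $L\Delta_L$.

Therefore $\psi(C_L)=z^L[\phi_L^c-L(\phi_L^a-\phi_{L-1}^a)]$, and

$$f_1=-\frac z2\Delta_1-\frac{z^2}2\Delta_2+\sum_{L\ge3}\frac{z^L}{2L}\big[\phi_L^c-L(\phi_L^a-\phi_{L-1}^a)\big].\tag{7}$$

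This is the formula of Ref. [1].

### C. Second correction

Besides the single edge of power two, there are four families of admissible diagrams of order two:

- $C_L'$, a cycle of length $L$ with one edge of power one;
- $B_L$, a path of $L$ plain edges between two terminal edges of power one;
- $G_{L,M}$, a plain cycle of length $L$ with a tail of $M$ plain edges followed by one edge of power one;
- the set $\mathcal G_2$ of plain leafless diagrams with two loops (thetas, figure eights and dumbbells).

Using $s_1(v)=-v(v-1)/2$, we obtain

$$\begin{aligned}
f_2={}&\frac{z^2}2\Delta_2+\frac{z^3}2\Delta_3+\frac{z^3}3\Delta_\star-\sum_{L\ge3}\frac{L-1}4\psi(C_L)+\sum_{\Gamma\in\mathcal G_2}\frac{\psi(\Gamma)}{|\mathrm{Aut}\,\Gamma|}\\
&+\frac12\sum_{L\ge3}\psi(C'_L)+\frac12\sum_{L\ge0}\psi(B_L)+\frac12\sum_{L\ge3,\,M\ge0}\psi(G_{L,M}).
\end{aligned}\tag{8}$$

## IV. Controlling the remainder with the cavity method

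### A. Estimates on lines and leaves

To treat all temperatures together, set

$$\omega(x)=|x|\quad(T>0),\qquad \omega(x)=\mathbf 1_{x\ne0}\,(1+|x|)\quad(T=0).$$

This function is subadditive and increasing in $|x|$. Write $\nabla_\eta=S_\eta-1$, let $\|\eta\|$ be the sup norm, and let $\|\mathsf O\|$ be the total variation of the measure defining $\mathsf O$.

Suppose an operator is a signed mixture of terms $S_g\nabla_\eta$ and $S_g\nabla_\eta\nabla_{\eta'}$. Give these terms the weights $\omega(\|\eta\|)$ and $\omega(\|\eta\|)\,\omega(\|\eta'\|)$. The operator has *cost at most $c$* if the integral of the weight against the absolute value of the mixing measure is at most $c$.

**Lemma 1.** *If $n\ge1$ and $\mathsf O_1,\dots,\mathsf O_n$ have costs at most $c_1,\dots,c_n$, then*

$$|\mathsf O_0\mathsf O_1\cdots\mathsf O_n\mathcal F(g)|\le C_n\|\mathsf O_0\|\,c_1\cdots c_n ,$$

*uniformly in $g$ and in the number of spins.*

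*Proof.* It suffices to bound $\nabla_{\eta_1}\cdots\nabla_{\eta_q}\mathcal F$ by $C_q\prod_l\omega(\|\eta_l\|)$ for $1\le q\le2n$. For $T>0$, this difference is $-\beta^{q-1}$ times an average of joint Gibbs cumulants of $\eta_1,\dots,\eta_q$, which gives the bound. For $T=0$, it vanishes if some $\eta_l=0$, and it is always at most $2^{q-1}\|\eta_1\|$ in modulus. ∎

The operator $\mathsf X$ is analytic in $t=1/N$ for $|t|<1$, in the total variation norm weighted by $1+\|\eta\|$. Hence each $\mathsf X^{(p)}$ has finite norm and cost. The same holds, uniformly in $N\ge2$, for each tail of the series divided by its leading power of $1/N$.

**Lemma 2.** *Suppose $\sigma_j$ is acted on only by $\mathsf P_j\mathsf W_{ij}$, and another centred factor is present. Then the term vanishes.*

*Proof.* Sum out $\sigma_j$ and discard constants. Then $\mathsf D_{ij}$ becomes $\mathsf A_i$ and $\mathsf A_j$ becomes $0$. So $\mathsf W_{ij}$ becomes $0$. ∎

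A *line* is a path of plain edges, possibly with coinciding ends, whose internal spins are acted on only by these edges and by their own $\mathsf P$.

**Lemma 3.** *There is $\theta<1$ such that, in the presence of another centred factor, a line of $L$ edges can be replaced by an operator on its end spins of cost at most $C\theta^L$.*

The proof is in Appendix B. For a set $U$ of vertices, define

$$\mathsf E_U=\prod_{i\in U}\mathsf P_i\prod_{\{i,j\}\subset U}(1+\mathsf X_{ij}).$$

This operator is an average over a *probability* measure. It generates the original random model on $U$, with Poisson$\big(z\frac{N-|U|}{N-1}\big)$ extra cavity biases at each vertex.

**Lemma 4.** *There is $\delta>0$, depending only on the model, with the following property for all $n,n'\ge1$ and large $N$. Let $|U|\ge N^{1/3}$, and let $Y\subset U$ with $|Y|\le N^{1/4}$. Let $j_1,\dots,j_n\in U\setminus Y$ be distinct, and let $i_1,\dots,i_n\notin U$. Let $\mathsf O_0,\dots,\mathsf O_{n'}$ act on no spin of $U\setminus Y$, with $\mathsf O_l$ of cost at most $c_l$ for $l\ge1$. Then*

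$$\Big|\mathsf E_U\,\mathsf O_0\cdots\mathsf O_{n'}\prod_{l=1}^n\mathsf W_{i_lj_l}\,\mathcal F(0)\Big|\le C_{n,n'}\,N^{-\delta n}\,\|\mathsf O_0\|\,c_1\cdots c_{n'} .$$

The proof is in Appendix C.

### B. Proof of the Theorem

**Convergence of (5).** An admissible diagram of order at most $k$ has at most $k$ loops and at most $\max(2,2k)$ leaves. Since $\sum_i(\deg i-2)=2(e-v)$, it arises from one of finitely many shapes by turning plain edges into lines. Keep one edge as a separate factor. Lemmas 1 and 3 then give $|\psi(\Gamma)|\le C\theta^e$. As $s_n(v)$ is a polynomial in $v$, the series converges absolutely.

**The stopped expansion.** Fix $k$ and an integer $m\ge2k+3$ with $\delta(m-2k-1)\ge k+1$. From now on, powers run over $0,\dots,k+1$, and $N^{-2-k}\mathsf X^{(k+1)}$ stands for the whole remaining tail of $\mathsf X$.

A *state* is a pair $(U,\Gamma)$, with $\Gamma$ empty or a diagram drawn on $\{1,\dots,N\}$. Its value is

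$$V(U,\Gamma)=\mathsf E_U\prod_{i\notin U}\mathsf P_i\prod_{ij\in\Gamma}N^{-1-p_{ij}}\mathsf X_{ij}^{(p_{ij})}\,\mathcal F(0).$$

Vertices outside $U$ are *closed*, and vertices of $\Gamma$ in $U$ are *open*. To close $i\in U$, expand $\prod_{j\in U\setminus\{i\}}(1+\mathsf X_{ij})$. This writes $V(U,\Gamma)$ as a finite sum of values of new states. In each of them, $i$ has left $U$ and a possibly empty star at $i$ has been added to $\Gamma$.

Start from $U=\{1,\dots,N\}$ and $\Gamma=\emptyset$, whose value is $F_N$ by (2). While $\Gamma$ is empty, close the smallest vertex of $U$. Afterwards, always close the smallest open vertex. Stop as soon as one of the following holds, tested in this order:

(a) $\Gamma$ has at least two edges and a closed plain leaf;

(b) $\nu(\Gamma)>k$;

(c) there are at least $m$ open vertices;

(d) the rule provides no vertex to close.

Then $F_N$ is exactly the sum of the final values, and a final state is determined by its $\Gamma$. States of type (a) vanish by Lemma 2.

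Join each vertex of $\Gamma$, except the first, to the vertex whose closing introduced it. This gives a spanning tree in which all open vertices are leaves. A leaf of this tree that is not a plain leaf of $\Gamma$ must touch a heavy edge or an edge outside the tree. Hence:

$(*)$ At most $2\nu(\Gamma)$ leaves of the spanning tree are not plain leaves of $\Gamma$.

**Main terms.** In a state of type (d), $\Gamma$ is either empty or admissible with $\nu\le k$. The empty diagram contributes $N\phi_{\rm site}$.

Conversely, take an admissible $\Gamma$ on $\{1,\dots,N\}$ with $\nu\le k$. The branch that produces its edges never meets (a) or (b). By $(*)$, its full spanning tree has at most $\max(2,2k)<m$ leaves. The same is true of every subtree, so the branch never meets (c).

Thus each such $\Gamma$ occurs exactly once, and by (R2) its value is $N^{1-\nu-v}\psi(\Gamma)$. An isomorphism class can be drawn in $N(N-1)\cdots(N-v+1)/|\mathrm{Aut}\,\Gamma|$ ways. Uniformly in $v$,

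$$\prod_{l<v}\Big(1-\frac lN\Big)=\sum_{l\le n}s_l(v)N^{-l}+O(v^{2n+2}N^{-n-1}).$$

This follows from Bonferroni's inequalities for $v\le N$, and from $|s_l(v)|\le v^{2l}$ for $v>N$. Since $|\psi|\le C\theta^e$, the states of type (d) sum to

$$\sum_{l\le k}N^{1-l}f_l+O(N^{-k}).$$

**Diagrams of high order.** In a state of type (b) or (c), $\Gamma$ consists of the previous diagram $\Gamma'$ and a non-empty last star. If $\Gamma'$ is empty, regard it as the centre of the star.

The previous state was not stopped. So $\Gamma'$ has order at most $k$, fewer than $m$ open vertices, and at most $m+2k$ leaves. Mark its open vertices, their neighbours, the vertices of degree different from two, and the ends of heavy edges. The number of marks is bounded in terms of $k$ and $m$. They cut $\Gamma'$ into a bounded number of lines and heavy edges.

The last star has fewer than $m$ edges to previously open vertices, and some number $s$ of edges to new vertices. Apply Lemma 3 to the lines. In Lemma 1, use the costs of the lines, of the heavy edges of $\Gamma'$, and of one star edge. Put all other factors in $\mathsf O_0$. For a constant $B$, this gives

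$$|V(U,\Gamma)|\le C\,N^{1-\nu(\Gamma)-v(\Gamma)}\,\theta^{e(\Gamma')}B^s.\tag{9}$$

For a given shape of $\Gamma'$, given lengths of its lines and given $s$, there are at most $CN^{v(\Gamma)}(k+2)^s/s!$ final states. The sums over lengths and over $s$ converge. In type (b) we have $\nu\ge k+1$, so these states contribute $O(N^{-k})$.

**Diagrams with many open vertices.** We first remove two classes of states of type (c).

- If $v(\Gamma)>N^{1/4}$, then $e(\Gamma')+s+1>N^{1/4}$. By (9), the total contribution of these states is smaller than any power of $1/N$.
- If all vertices of $\Gamma$ are among the last $N^{1/2}$ labels, the count above gains a factor $N^{-m/2}$. These states contribute $O(N^{1-m/2})=O(N^{-k})$.

In every other state, $U$ contains all labels above the smallest vertex of $\Gamma$, except the closed vertices of $\Gamma$. Hence $|U|\ge N^{1/3}$ for large $N$.

Since $\nu\le k$, property $(*)$ lets us choose $n=m-2k-1$ open plain leaves. Let $Y$ be the set of the other open vertices. Each chosen leaf is attached by a line of length one or by a star edge, and at least one further edge remains to supply a cost factor. Using Lemma 4 in place of Lemma 1 multiplies the bound (9) by $CN^{-\delta n}$. These states therefore contribute $O(N^{1-\delta n})=O(N^{-k})$.

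Dividing by $N$ proves the Theorem. ∎

## V. Range of validity and the zero temperature RFIM

Hypothesis (S) removes only marginal points from the uniqueness phase.

**Proposition.** *Let $T>0$, or let $T=0$ with a positive continuous field density. Then (U) implies $z\lambda\le1$.*

*Proof.* We may assume $J\not\equiv0$. Then $\mathbb Ew_r>0$, as one sees on a bare path with nonzero couplings, taking small fields if $T=0$.

Put the boundary at depth $L+r$. The root field is extremal when each boundary spin equals $\pm$ the product of the signs of the couplings along its path. Switch the biases entering the vertices at depth $L$ from one extreme to the other, one at a time, in an order independent of the fields. All increments of the root field are non-negative, and they sum to $w_{L+r}$.

Keep only the vertices $i$ at depth $L$ that have exactly one child. The corresponding increment is $\int|\partial_x\hat u(K,b+h_i+y)|\,dy$, taken over the range of the incoming bias. Here $K$ and $b$ describe the path from the root to $i$. Neither they nor the range depend on $h_i$, and $|b+y|\le2\bar J$.

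The average of the integrand over $h_i$ is at least $c|K|$, with $c>0$ independent of $L$ and $r$. For $T>0$, use $|\partial_x\hat u(K,x)|\ge\tanh(\beta|K|)/\cosh^2\beta x$. For $T=0$, use the lower bound on the density on $[-3\bar J,3\bar J]$.

Let $K_*$ be the minimum of $|K|$ over the intervals of the fields acting on the path. The Poisson many-to-one formula gives

$$\mathbb Ew_r\ \ge\ \mathbb Ew_{L+r}\ \ge\ c\,e^{-z}z^L\,\mathbb EK_*\;\mathbb Ew_r .$$

By (U), $\mathbb EK_*\to\mathbb E|K_L|$ as $r\to\infty$. So $z^L\mathbb E|K_L|$ is bounded in $L$. ∎

There is also a simple sufficient condition. Put

$$\zeta=z\,\mathbb E_J\sup_y\mathbb E_h|\partial_x\hat u(J,h+y)|.$$

Integrating $\partial_x\hat u$ over the range of the incoming bias gives $\mathbb Ew_{r+1}\le\zeta\,\mathbb Ew_r$ and $z\,\mathbb E|K_{L+1}|\le\zeta\,\mathbb E|K_L|$. Thus $\zeta<1$ implies both (U) and (S). This holds if $z\,\mathbb E\tanh\beta|J|<1$. It also holds at *every* temperature if $2z\rho_{\max}\mathbb E|J|<1$.

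Now take the model simulated in [1], with $T=0$, constant $J>0$ and standard Gaussian fields. Under (U), $P$ has an even positive density. The representation of $K_L$ in Appendix A gives

$$2\,\mathbb EK_L=\langle1,\mathcal K^{L-1}1\rangle,\qquad (\mathcal K\varphi)(y)=\int_{-J}^{J}P(y'-y)\,\varphi(y')\,dy' .$$

So $\lambda$ is the largest eigenvalue of $\mathcal K$ on $L^2[-J,J]$. The ground state energy density has the full expansion (5) at every $J$ in the uniqueness phase with $z\lambda\ne1$. For $z=4$, the elementary condition $\zeta=4\,\mathbb P(|h|<J)<1$ already verifies the hypotheses for $J<0.318$. The numerical estimate of the critical point in [1] is $J_c\approx0.395$.

The Theorem also applies to frustrated models. For symmetric fields, a gauge transformation on the tree shows that (U) and (S) depend only on the law of $|J|$.

## VI. Summary and Conclusions

We have proved that the average free energy density has a complete $1/N$ expansion throughout the stable uniqueness phase, at positive and zero temperature. The coefficients are given by the single formula (5), whose first correction is the chain formula of [1].

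The proof does not cover marginal points, ordered phases, or the part of the replica symmetric phase of a spin glass in which (U) fails. We have also not proved that the transition of the Gaussian RFIM is continuous, that is, that (U) persists until $z\lambda$ reaches one. Given the cavity law and (S), uniqueness is used only for Lemma 4. An analogue of that lemma inside a pure state is therefore the natural next step.

## Appendix A: Decay along chains and on the tree

Flipping an end spin of a chain changes its energy by at most $2\bar J$, so $|a|,|b|,|K|\le\bar J$. If the right spin feels a field $x$ and is summed out, the bias on the left spin is $a+\hat u(K,b+x)$. Since $|\partial_x\hat u(K,x)|\le\tanh\beta|K|$, read as $\mathbf 1_{K\neq0}$ at $T=0$,

$$\omega\big(\hat u(K,x)-\hat u(K,x')\big)\le C\,\omega(K)\,\omega(x-x').\tag{A1}$$

Two chains joined at a spin with total field $y$ have coupling $\frac12[\hat u(K',y+K'')-\hat u(K',y-K'')]$. Its modulus is at most $\min(|K'|,|K''|)$. Thus a chain never has a larger $|K|$ than any of its subchains.

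**Lemma 5.** *There are $\theta_0,\kappa<1$ such that $z^L\,\mathbb E\omega(K_L)\le C\theta_0^L$ and $\mathbb E\omega(w_r)\le C\kappa^r$.*

*Proof.* For $T>0$, the first bound follows directly from (S).

For $T=0$, let $x_1,\dots,x_{L-1}$ be the internal fields and $\epsilon_i=\operatorname{sgn}J_i$. We may suppose that all $J_i\neq0$, since otherwise $K_L=0$. Let the bias $y_1$ transmitted by the first edge range over $[-|J_1|,|J_1|]$. The last bias then changes monotonically by a total of $2|K_L|$. Its slope has modulus one where no clipping occurs, and is zero elsewhere. Hence $2|K_L|$ is the length of the set of $y_1$ for which the trajectory

$$y_{i+1}=\epsilon_{i+1}(x_i+y_i)\quad\text{satisfies}\quad|y_i|\le|J_i|\ \text{ for all }i.\tag{A2}$$

This set is an intersection of $L$ intervals. If $K_L\ne0$, an endpoint of it gives a trajectory obeying (A2) with $y_i=\pm|J_i|$ for some $i$.

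Given $J_i$ and this sign, the parts of the trajectory on the two sides of edge $i$ are independent. Each has the form (A2) when read outwards, using the variables $-\epsilon_ly_l$ on the left. From any fixed incoming bias, the probability of passing $l\ge1$ further edges without clipping is at most $q_l=2\rho_{\max}\mathbb E|K_l|$. To see this, integrate over the first field, whose density is at most $\rho_{\max}$. With $q_0=1$,

$$\mathbb P(K_L\ne0)\le2\sum_{i=1}^Lq_{i-1}q_{L-i}.$$

Together with (S), this proves the first bound.

For the second bound, put the boundary at depth $L+r$. Vary the fields at depth $L$ one at a time within their intervals, and use (A1). Let $K^*$ be the maximum of $|K|$ for a path of length $L$ from the root, as the fields acting on it range over their intervals. Along such a path, the side subtrees and the final subtree are independent Galton–Watson trees. Therefore

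$$\mathbb E\omega(w_{L+r})\le Cz^L\,\mathbb E\omega(K^*)\;\mathbb E\omega(w_r),$$

with $C$ independent of $L$ and $r$.

By (U), $K^*\to|K_L|$ almost surely as $r\to\infty$. At $T=0$, the intervals in (A2) almost surely either overlap in positive length or have empty intersection, because the fields have densities. Empty intersection is an open condition, so in that case $K^*=0$ for large $r$. Hence $\mathbb E\omega(K^*)\to\mathbb E\omega(K_L)$ at all temperatures.

Choose $L$ with $Cz^L\mathbb E\omega(K_L)<\frac12$. Then $\mathbb E\omega(w_{L+r})\le\frac12\mathbb E\omega(w_r)$ for all large $r$. As $\mathbb E\omega(w_r)$ is finite and non-increasing, the second bound follows. ∎

## Appendix B: Combinatorics of a line

We prove Lemma 3. Number the edges $1,\dots,L$ from the left end $\sigma$ to the right end $\sigma'$.

Choosing an $\mathsf A$ in a factor $\mathsf W$ cuts the line. By (R2), a term vanishes if a piece between two cuts carries a $\mathsf D$ or an $\mathsf A$. The surviving terms have no cut, one cut, or two adjacent cuts with the $\mathsf A$'s pointing outwards.

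Let $\mathsf D_{\rm line}$ be the product of all the $\mathsf D$'s of the line. Let $\alpha_i$ be the product of the $\mathsf D$'s on a dangling path of $i$ edges attached to the left end, with cavity fields on its $i$ new vertices. Define $\alpha'_i$ likewise at the right end, and put $\alpha_0=\alpha_0'=1$. The line equals $z^L\Lambda$, where

$$\begin{aligned}
\Lambda&=\mathsf D_{\rm line}-\sum_{i=1}^L(\alpha_i\alpha'_{L-i}+\alpha_{i-1}\alpha'_{L-i+1})+\sum_{i=1}^{L-1}\alpha_i\alpha'_{L-i}\\
&=\mathsf D_{\rm line}-\sum_{i=0}^L\alpha_i\alpha'_{L-i}.
\end{aligned}$$

Let $a_i$ be the bias sent by the first $i$ edges of a dangling path, with $a_0=0$. By (R2), $\alpha_i=\mathbb E(S_{a_i\sigma}-S_{a_{i-1}\sigma})$ for $i\ge1$. The difference $a_i-a_{i-1}$ is caused by a bounded bias added at the far end of the first $i-1$ edges. So (A1) gives

$$\omega(a_i-a_{i-1})\le C\,\omega(K_{[1,i-1]}).\tag{B1}$$

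Here $K_{[l,l']}$ is the coupling of the subchain of edges $l,\dots,l'$, and $\omega(K)$ is read as $1$ for an empty subchain. By Lemma 5, each $\alpha_i\alpha'_{L-i}$ has cost at most $C(\theta_0/z)^L$.

It remains to treat $\mathsf D_{\rm line}$. Fix the disorder of the line. For $i,j<L$, let $a_i$ be the bias from its first $i$ edges and $b_j$ the bias from its last $j$ edges. Put $a_L=a$ and $b_L=b$. The bound (B1) still holds for $i=L$, since $a$ is the mean of the two biases obtained by fixing $\sigma'=\pm1$.

Expand $\mathsf D_{\rm line}$ over subsets of edges, and group the terms by the first and last absent edge. If some edge lies strictly between these two, the signs cancel. With $S_{ij}=S_{a_i\sigma+b_j\sigma'}$, this leaves

$$\begin{aligned}
\mathsf D_{\rm line}&=\mathbb E\Big[S_{LL}S_{K\sigma\sigma'}-\sum_{i+j=L-1}S_{ij}+\sum_{i+j=L-2}S_{ij}\Big]\\
&=\mathbb E\Big[S_{LL}\nabla_{K\sigma\sigma'}+\sum_{\substack{0\le i,j\le L\\ i+j\ge L}}(S_{a_i\sigma}-S_{a_{i-1}\sigma})(S_{b_j\sigma'}-S_{b_{j-1}\sigma'})\Big].
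\end{aligned}$$

The second form follows by telescoping, with shifts of index $-1$ set to zero. Its first term has cost at most $\mathbb E\omega(K_L)$.

For $i+j\ge L$, apply (B1), its mirror image, and the monotonicity of $|K|$ under passing to subchains. The term $(i,j)$ then has cost at most

$$C\,\mathbb E\big[\omega(K_{[1,i-1]})\,\omega(K_{[i+2,L]})\big].$$

These two subchains are independent and have at least $L-2$ edges in total. By Lemma 5, $z^L\Lambda$ has cost at most $CL^2\theta_0^L$. Any $\theta\in(\theta_0,1)$ proves Lemma 3. ∎

## Appendix C: Open leaves

We prove Lemma 4.

**Averaging over the leaves.** Put $q=\lfloor N^{1/10}\rfloor$. Choose disjoint sets $U_1,\dots,U_n\subset U\setminus Y$, each containing $q$ vertices, which we call *candidates*.

The random model generated by $\mathsf E_U$ is exchangeable on $U\setminus Y$. We may therefore average $j_l$ over $U_l$. We may also replace the external field of each selected candidate by a fresh copy $h'$. Conditionally on the random model, $\mathsf W_{i_lj_l}$ thus becomes

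$$\overline{\mathsf W}_l=\frac1q\sum_{j\in U_l}\mathsf W_{i_lj}\,\mathbb E_{h'}S_{(h'-h_j)\sigma_j}.$$

We show that these operators can be replaced by operators with random costs $\xi_l$ satisfying $\|\xi_l\|_{L^n}\le C_nN^{-\delta}$. Lemma 1 and Hölder's inequality then finish the proof.

**Exploring the neighbourhoods.** Take $r=\lfloor\varepsilon\log N\rfloor$. Choose $\varepsilon>0$ so that, for large $N$, the Galton–Watson tree has on average at most $N^{1/20}$ vertices up to depth $r$.

Call a vertex *used* if it lies in $Y$, is a candidate, or has already been found. From each candidate in turn, explore breadth first down to depth $r$. At each vertex of depth less than $r$, reveal its field, its extra biases and, one at a time, its unrevealed pairs with their couplings. Abort on finding an edge to a used vertex, or on finding more than $q$ vertices. Skip any candidate that was hit by such an edge before its turn.

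The completed explorations give disjoint trees. They contain no vertex of $Y$ and no candidate other than their root. They are attached to the rest of the system only at depth $r$.

In a Galton–Watson tree, declare each child *real* independently with probability $\pi=(|U|-1)/(N-1)$. Replace the subtree of every other child by the bias it sends in the infinite tree. These biases have exactly the law of the extra biases in $\mathsf E_U$.

Only $O(N^{1/4})$ vertices are ever used. At each explored vertex, the number of new neighbours is therefore within $O(N^{-3/4})$ of Poisson$(z\pi)$ in total variation. An edge to a used vertex has probability $O(N^{-3/4})$. Also, the tree exceeds the size limit with probability $O(N^{-1/20})$, by Markov's inequality. Given the past, the outcome of an exploration is thus within $O(N^{-1/20})$ in total variation of the real part of the tree, truncated at depth $r$.

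Successive maximal couplings now provide i.i.d. infinite trees $\mathcal T_j$, one for each candidate. Skipped candidates receive independent trees. Call $j$ *good* if its exploration was completed and agrees with $\mathcal T_j$, and *bad* otherwise.

Each aborted exploration causes at most one skip. The number $n_{\rm bad}$ of bad candidates is therefore stochastically at most twice a Binomial$(nq,C_nN^{-1/20})$ variable. Hence $\|n_{\rm bad}/q\|_{L^n}\le C_nN^{-1/20}$.

**Reducing a good candidate.** Sum out the spins at depths less than $r$ in all good trees. For a good $j$, let $y(\tau)$ be the sum of the biases entering $j$, given the spins $\tau$ at depth $r$. Let $y_j$ be the same sum in the infinite tree $\mathcal T_j$. Both $h_j+y(\tau)$ and $h_j+y_j$ lie in $I_r(\mathcal T_j)$, so

$$|y(\tau)-y_j|\le w_r(\mathcal T_j).$$

Write $i=i_l$ and $\mathsf W_{ij}=(1+\mathsf D_{ij})-(1+\mathsf A_i)-(1+\mathsf A_j)+1$. After the summation, and including the replacement of $h_j$, each of the four terms is an average of shifts by functions of $\sigma_i$ and $y(\tau)$. These functions are 4-Lipschitz in $y(\tau)$. Replacing $y(\tau)$ by $y_j$ therefore produces an error of cost at most $C\omega(w_r(\mathcal T_j))$.

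After this replacement we may discard constants by (R2), because $\mathsf O_1$ is centred. The last two terms then cancel. The first two become

$$\mathbb E_{J,h'}S_{\hat u(J,h'+y_j)\sigma_i}-\mathbb E_{J,\,x\sim P}\,S_{\hat u(J,x)\sigma_i}.\tag{C1}$$

For a bad candidate, the original operator and (C1) both have bounded cost. Consequently we may take

$$\xi_l=C\Big[\frac{n_{\rm bad}}q+\frac1q\sum_{j\in U_l}\omega\big(w_r(\mathcal T_j)\big)+d_l\Big].$$

Here $d_l$ is the minimum of $\mathbb E\,\omega(u-u')$ over couplings of two laws. The first is that of $u=\hat u(J,h'+y_j)$, with $j$ uniform in $U_l$ and the trees fixed. The second is that of $u'=\hat u(J,x)$, with $x\sim P$.

**Moments.** The variables $\omega(w_r(\mathcal T_j))$ are i.i.d., and their mean is at most $C\kappa^r$ by Lemma 5. They are bounded by a constant times one plus the root degree, so all their moments are bounded. By the Marcinkiewicz–Zygmund inequality, their average has $L^n$ norm at most $C\kappa^r+C_nq^{-1/2}$.

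Finally, the $y_j$ are i.i.d., and $h'+y_j$ has law $P$.

- For $T>0$, $d_l$ is the integral over $[-\bar J,\bar J]$ of the absolute difference of two distribution functions. At each point, this difference is a centred average of $q$ bounded i.i.d. variables.
- For $T=0$, $d_l$ is at most a constant times the total variation distance between the laws of $h'+y_j$ and $x$, both clipped to $[-\bar J,\bar J]$. The differences of the two atoms, and of the densities at each point, are again centred averages of $q$ bounded i.i.d. variables. Here we use $\rho_{\max}<\infty$.

In both cases, Minkowski's inequality gives $\|d_l\|_{L^n}\le C_nq^{-1/2}$. Thus $\|\xi_l\|_{L^n}\le C_nN^{-\delta}$ with

$$\delta=\min\{1/20,\ \varepsilon\log(1/\kappa)\},$$

which does not depend on $n$. ∎
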